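\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\overline d}
\newcommand{\ld}{\underline d}
\newcommand{\bu}{\mathbf u}

\title{Eigenvalues and Spectral Dimension at Zero Lyapunov Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study ergodic Jacobi matrices on the set of energies where the Lyapunov exponent vanishes, allowing this set to have Lebesgue measure zero. We determine, up to the constant $\kappa$, the modulus of continuity of the density of states that almost surely excludes eigenvalues there: it is $r^{\kappa/\log\log(1/r)}$. Furthermore, where the density of states has dimension $\alpha>0$, the spectral measures are shown to have positive packing dimension. The best lower bound is exponentially small in $1/\alpha$ as $\alpha\to0$, and it equals one when $\alpha=1$.
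\end{abstract}

\maketitle

\section{Introduction}

Much of the spectral theory of one-dimensional ergodic operators is organized around the Lyapunov exponent (see the surveys \cite{D07,D17} and the book \cite{PF92}). Let $T$ be an invertible ergodic transformation of a probability space $(\Omega,\mathbb P)$, and let $a,b:\Omega\to\R$ be bounded and measurable, with $a>0$ almost surely and $\log a$ integrable. Writing $a_n=a(T^n\omega)$ and $b_n=b(T^n\omega)$, one considers the Jacobi matrices
\[
(J_\omega u)(n)=a_nu(n+1)+b_nu(n)+a_{n-1}u(n-1),\qquad u\in\ell^2(\Z).
\]
The case $a\equiv1$ is that of Schr\"odinger operators. Let $\mu_\omega$ be the spectral measure of $J_\omega$ and $\delta_0$. A basic goal is to describe $\mu_\omega$ in terms of two averaged objects, the \emph{density of states} $k=\E\mu_\omega$ and the \emph{Lyapunov exponent}
\begin{equation}\label{E:thouless}
\gamma(z)=\int\log|z-t|\,dk(t)-\E\log a .
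\end{equation}

Where $\gamma>0$, the spectral measures are almost surely carried by sets of zero capacity \cite{S07,WZZ26}. The remaining set
\[
\cZ=\{x\in\R\mid\gamma(x)=0\}
\]
is the subject of Kotani theory, whose main conclusions on the spectral type are as follows.

\begin{theorem}\label{T:known}
Let $a\equiv1$.
\begin{enumerate}
\item[(i)] \cite{K84,S83} The absolutely continuous spectrum of $J_\omega$ is almost surely the essential closure of $\cZ$.
\item[(ii)] \cite{K97}, \cite[Corollary 1]{D07} The spectrum is almost surely purely absolutely continuous if and only if $k$ is absolutely continuous and $k(\cZ)=1$.
\end{enumerate}
\end{theorem}

These statements give no continuity of $\mu_\omega$ when $\cZ$ is Lebesgue null. That is the situation for the critical almost Mathieu operator and for aperiodic subshifts satisfying Boshernitzan's condition \cite{DL06}, where $\cZ$ is the entire spectrum. Two questions arise. First, when is $\cZ$ free of eigenvalues? Damanik \cite[Problem 1]{D07} asked whether this holds for every ergodic Schr\"odinger family, while a continuum example with pure point spectrum and zero exponent was announced without proof in \cite{MC84} (see \cite{D17}). Second, does regularity of $k$ on $\cZ$ force regularity of $\mu_\omega$, as it does in Theorem \ref{T:known}(ii)?

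For the second question, the inequality in the opposite direction is known: the Hausdorff dimension of the spectral measures is at most that of $k$ \cite{SB98}. The lower bounds known to us use the structure of the potential, either through power-law estimates of solutions \cite{JL99,DKL00} or through strong almost periodicity \cite{JZ22}. Here we assume nothing about the coefficients beyond ergodicity.

In Section \ref{S:main} we answer the first question in terms of the modulus of continuity of $k$. Write $I(x,r)=[x-r,x+r]$.

\begin{theorem}\label{T:eigenvalues}
Let $S\subset\cZ$ be a Borel set and $\kappa>0$. Assume that every $x\in S$ satisfies
\begin{equation}\label{E:modulus}
k(I(x,r))\le r^{\kappa/\log\log(1/r)}\quad\text{for all sufficiently small }r .
\end{equation}
Then the pure point part of $\mu_\omega$ satisfies
\[
\E\,\mu^{\rm pp}_\omega(S)\le\frac{42}{\kappa}\,k(S).
\]
In particular, if \eqref{E:modulus} holds on $S$ for every $\kappa$, then almost surely $J_\omega$ has no eigenvalues in $S$.
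\end{theorem}

Thus H\"older continuity of $k$, with any exponent, excludes eigenvalues in $\cZ$. The same section answers the second question. We denote by $\ld_\nu(x)$ and $\ud_\nu(x)$ the lower and upper limits of $\log\nu(I(x,r))/\log r$ as $r\to0$.

\begin{theorem}\label{T:dimension}
Let $S\subset\cZ$ be a Borel set on which $\ld_k\ge\alpha$, where $0<\alpha\le1$.
\begin{enumerate}
\item[(i)] For $0<\beta<1/2$,
\[
\E\,\mu_\omega\{x\in S\mid\ud_{\mu_\omega}(x)\le\beta\}\le\frac{42}{\alpha\log(1/(2\beta))}\,k(S).
\]
In particular, almost surely $\ud_{\mu_\omega}>0$ at $\mu_\omega$-almost every point of $S$.
\item[(ii)] With an absolute constant $C$,
\[
\E\int_S(1-\ud_{\mu_\omega})\,d\mu_\omega\le C(1-\alpha)^{1/6}k(S).
\]
In particular, if $\alpha=1$, then almost surely $\ud_{\mu_\omega}=1$ at $\mu_\omega$-almost every point of $S$.
\end{enumerate}
\end{theorem}

When $k(S)>0$, part (i) implies that the spectral measures have packing dimension at least $\frac12e^{-42/\alpha}$, and it gives the same bound for quantum transport (Remark \ref{R:transport}). Section \ref{S:sharp} shows that both the modulus in \eqref{E:modulus} and this exponentially small bound have the correct form.

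\begin{theorem}\label{T:sharp}
There are limit-periodic Jacobi families of each of the following two kinds, with $\gamma=0$ on the whole spectrum.
\begin{enumerate}
\item[(i)] Condition \eqref{E:modulus} holds at every $x$ with $\kappa=1/5$, and every $J_\omega$ has pure point spectrum.
\item[(ii)] For a prescribed, sufficiently small $\alpha>0$, we have $\sup_xk(I(x,r))=O(r^\alpha)$, while $\ud_{\mu_\omega}\le e^{-1/(3\alpha)}$ holds $\mu_\omega$-almost everywhere for every $\omega$.
\end{enumerate}
\end{theorem}

Three limitations should be noted. Theorems \ref{T:eigenvalues} and \ref{T:dimension} concern almost every $\omega$, not every $\omega$. We do not decide whether some eigenvalues can survive for an arbitrarily large fixed $\kappa$. Finally, the examples in Theorem \ref{T:sharp} have $\inf a=0$, so we do not claim sharpness within the Schr\"odinger class.

The proofs rest on the ratio $\rho=y\,\partial_y\log\gamma(x+iy)$. It counts the states with energy within $y$ of $x$ that lie in one decay length of the Green function, so it plays the role of the Thouless number \cite{ET72}. Section \ref{S:defect} shows that, on average, the spectral measure splits at scale $y$ by an amount at least $e^{-6/\rho}$. We then add up this splitting over all scales. The tools for doing so are collected in Section \ref{S:prelims}, and two longer computations are placed in the appendices.

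\subsection{Notation and Conventions}
Measures on $\R$ are positive, finite and compactly supported. Points of the upper half-plane $\CC_+$ are written $z=E+iy$. Throughout, $0<r<1$ and $L=\log(1/r)$. We let $d\sigma(\tau)=d\tau/(\pi(1+\tau^2))$ be the Cauchy distribution, and we set
\[
\eta_\nu(z)=\int\frac{y^2\,d\nu(t)}{|t-z|^2},\qquad
\zeta_\nu(z)=\int\frac{y^2\,d\nu(t)}{(t-z)^2}.
\]
By Fubini's theorem, for every Borel function $g\ge0$,
\begin{equation}\label{E:fubini}
\frac1{\pi y}\int_\R g(E+iy)\,\eta_\nu(E+iy)\,dE=\iint g(x+\tau y+iy)\,d\sigma(\tau)\,d\nu(x).
\end{equation}

The spectral measure of $J_\omega$ and $\delta_n$ is $\mu_{T^n\omega}$. The function $(\omega,x)\mapsto\mu_\omega(I(x,r))$ is jointly measurable, and hence so are $\mu_\omega\{x\}$ and $\ud_{\mu_\omega}(x)$. Recall also that $\ud_\nu\le1$ holds $\nu$-almost everywhere.

\section{Preliminaries}\label{S:prelims}

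\subsection{Poisson Integrals}
We begin with three standard facts.

\begin{lemma}\label{L:poisson}
Let $\nu$ and $\nu'$ be measures on $\R$.
\begin{enumerate}
\item[(i)] If $\nu\perp\nu'$, then $y^{-1}\int\min(\eta_\nu,\eta_{\nu'})(E+iy)\,dE\to0$ as $y\to0$.
\item[(ii)] If $0\le p\in L^1(\nu)$, then $\eta_{p\nu}(x+iy)/\eta_\nu(x+iy)\to p(x)$ as $y\to0$ for $\nu$-almost every $x$. Moreover, $\ud_{p\nu}=\ud_\nu$ holds $p\nu$-almost everywhere.
\item[(iii)] Let $z'=z+\tau y$, and let $K\ge1$ satisfy $K+K^{-1}=2+\tau^2$. Then $K^{-1}\le|t-z'|^2/|t-z|^2\le K$ for all $t\in\R$. Here $K\le2+\tau^2$, and $K^2<7$ if $|\tau|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Poisson integrals of $\nu-\nu'$ converge weakly to $\nu-\nu'$. Their $L^1$ norms therefore tend to $\|\nu\|+\|\nu'\|$, which is (i).

Part (ii) follows from the Besicovitch differentiation theorem and the formula
\[
\eta_\nu(x+iy)=\int_0^\infty\nu(I(x,u))\frac{2uy^2}{(u^2+y^2)^2}\,du .
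\]
Indeed, any range $u\ge u_0>0$ contributes $O(y^2)$, while $\eta_\nu(x+iy)/y^2\to\infty$ for $\nu$-almost every $x$.

Part (iii) is an elementary maximization.
\end{proof}

\subsection{The Schwarz--Pick Defect}
For $\mu\ne0$, define the \emph{defect}
\[
D_\mu(z)=1-\frac{|\zeta_\mu(z)|^2}{\eta_\mu(z)^2}\in[0,1].
\]
Here $|\zeta_\mu|/\eta_\mu$ is the hyperbolic derivative of the Borel transform of $\mu$, so the defect vanishes exactly for point masses. The use of this derivative to study the regularity of measures goes back at least to \cite{AAN99}. For a probability measure $\mu$ and a Borel set $B$, we accumulate the defect over scales:
\[
\cE(\mu,B;r)=\int_r^1\int_B\int_\R D_\mu(x+\tau y+iy)\,d\sigma(\tau)\,d\mu(x)\,\frac{dy}y\le L .
\]
We need two upper bounds for this quantity.

\begin{proposition}\label{P:atoms}
If $B$ consists of atoms of $\mu$ of mass at least $\delta$, then $\cE(\mu,B;r)\le C\delta^{-1}\log(2+L)$, with $C$ absolute.
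\end{proposition}

\begin{proof}
Let $x\in B$ and $m=\mu\{x\}$. Orthogonal projection in $L^2(\mu)$ gives
\[
\eta_\mu(z)D_\mu(z)=\min_{c\in\CC}\ y^2\int\Big|\frac1{t-z}-\frac c{t-\bar z}\Big|^2d\mu(t).
\]
Take $c=(x-\bar z)/(x-z)$ and use $\eta_\mu(z)\ge my^2/|x-z|^2$. This yields
\[
mD_\mu(z)\le4\int\frac{y^2(t-x)^2}{|t-z|^4}\,d\mu(t).
\]
Now let $z=x+\tau y+iy$. For $t\ne x$, the substitution $w=|t-x|/y$ shows that
\[
\int_0^\infty\frac{y^2(t-x)^2}{|t-z|^4}\frac{dy}y=\int_0^\infty\frac{w\,dw}{((w\mp\tau)^2+1)^2}\le1+\frac\pi2|\tau| .
\]
Hence $m\int_r^1D_\mu(x+\tau y+iy)\,dy/y\le\min(L,7(1+|\tau|))$. The $\sigma$-integral of the right side is at most $C\log(2+L)$, and $B$ has at most $1/\delta$ points.
\end{proof}

\begin{proposition}\label{P:entropy}
For every Borel set $B$,
\[
\limsup_{r\to0}\frac{\cE(\mu,B;r)}L\le\int_B\ud_\mu\,d\mu .
\]
\end{proposition}

The proof identifies $\cE$ with an entropy and is given in Appendix \ref{AP:A}.

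\subsection{The Lyapunov Exponent Near a Zero}
For $z\in\CC_+$, let $u_\pm$ be nonzero solutions of $J_\omega u=zu$ that are square summable at $\pm\infty$. We use the standard fact (see \cite{S83,PF92}) that, for each such $z$, almost surely
\begin{equation}\label{E:growth}
\lim_{n\to+\infty}\frac1n\log|u_\pm(n)|=\mp\gamma(z).
\end{equation}
Only the integrability of $\log a$ is needed for this. Indeed, $u_+(n)=-a_{n-1}m_nu_+(n-1)$, where $m_n$ is the corner entry of the resolvent of $J_\omega$ restricted to $[n,\infty)$. The numbers $|m_n|$ lie between two positive constants. Up to a factor $e^{o(N)}$, the product $m_1\cdots m_N$ is the reciprocal of the determinant of $J_\omega-z$ restricted to $[1,N]$. Birkhoff's theorem and \eqref{E:thouless} then give \eqref{E:growth} for $u_+$, and $u_-$ is treated in the same way.

In particular, $\gamma$ is a positive harmonic function on $\CC_+$. By \eqref{E:thouless},
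\begin{equation}\label{E:rho}
\rho(z):=\frac{\eta_k(z)}{\gamma(z)}=y\,\partial_y\log\gamma(z).
\end{equation}

\begin{lemma}\label{L:gamma}
The following hold.
\begin{enumerate}
\item[(i)] We have $0<\rho\le1$. With $z'$ and $K$ as in Lemma \ref{L:poisson}(iii),
\[
\gamma(z')\le K\gamma(z),\qquad1-\rho(z')\le K^3(1-\rho(z)).
\]
\item[(ii)] Let $x\in\cZ$ and $\Gamma(x,r)=\int_r^1\rho(x+iy)\,dy/y$. Then $\Gamma(x,r)\to\infty$ as $r\to0$. If $\ld_k(x)\ge\alpha$ with $\alpha\le1$, then $\Gamma(x,r)\ge(\alpha-o(1))L$. If \eqref{E:modulus} holds at $x$, then $\Gamma(x,r)\ge(\kappa-o(1))L/\log L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Herglotz representation, $\gamma(z)=cy+\int y|t-z|^{-2}d\lambda(t)$, where $c\ge0$ and $\lambda$ is a positive Radon measure. Thus $\gamma-y\partial_y\gamma=\int2y^3|t-z|^{-4}d\lambda(t)$, and (i) follows from Lemma \ref{L:poisson}(iii).

By \eqref{E:rho}, $\Gamma(x,r)=\log\gamma(x+i)-\log\gamma(x+ir)$. Since $\gamma(x)=0$,
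\[
\gamma(x+ir)=\frac12\int\log\Big(1+\frac{r^2}{(t-x)^2}\Big)dk(t)=\int_0^\infty k(I(x,u))\frac{r^2\,du}{u(u^2+r^2)},
\]
and this tends to zero with $r$. If $k(I(x,u))=O(u^{\alpha'})$ with $0<\alpha'<1$, the last integral is $O(r^{\alpha'})$. If \eqref{E:modulus} holds, we split it at $u=r^\theta$ for a fixed $\theta\in(0,1)$. For small $r$ this gives
\[
\gamma(x+ir)\le\int_{\theta L}^\infty e^{-\kappa V/\log V}dV+r^{2-2\theta}=\exp\Big(-(\theta\kappa+o(1))\frac L{\log L}\Big).
\]
It remains to let $\alpha'\to\alpha$ and $\theta\to1$.
\end{proof}

\section{The Mean Defect of an Ergodic Family}\label{S:defect}

The goal of this section is to bound the average defect from below at a single point of $\CC_+$.

\begin{theorem}\label{T:defect}
Fix $z\in\CC_+$, and write $\eta=\eta_{\mu_\omega}(z)$ and $D=D_{\mu_\omega}(z)$.
\begin{enumerate}
\item[(i)] If $\xi$ is a random variable with $0\le\xi\le\eta$ and $\E\xi>0$, then
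\[
\E[\xi D]\ge\E\xi\cdot\exp\Big(-\frac{6\gamma(z)}{\E\xi}\Big).
\]
\item[(ii)] $\E[\eta(1-D)]\le4(\gamma(z)-\eta_k(z))$.
\end{enumerate}
\end{theorem}

The freedom in the choice of $\xi$ will allow us to isolate the eigenvalues, or the low-dimensional part of $\mu_\omega$, even when that part carries a small share of $k$.

\subsection{The Reflection Coefficient}
In this subsection $\omega$ is fixed, with all $a_n>0$. Normalize $u_\pm$ so that the Green function is $G(n,m)=G(m,n)=u_-(n)u_+(m)$ for $n\le m$. As in \cite{JL99}, we work with a real position variable $s$. Let $\eta(s)$, $\zeta(s)$ and $D(s)$ be the quantities attached to $z$ and the spectral measure of $\delta_{\lfloor s\rfloor}$, and put $u_\pm(s)=u_\pm(\lfloor s\rfloor)$. Define
\[
P(s)=\int_s^\infty|u_+|^2,\qquad Q(s)=\int_{-\infty}^s|u_-|^2,
\]
\[
\chi_+(s)=\frac1{P(s)}\int_s^\infty u_+^2,\qquad\chi_-(s)=\frac1{Q(s)}\int_{-\infty}^su_-^2 .
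\]
Thus $|\chi_\pm|\le1$. With $n=\lfloor s\rfloor$, we have $\eta=y^2\sum_m|G(n,m)|^2$ and $\zeta=y^2\sum_mG(n,m)^2$. Therefore,
\begin{equation}\label{E:eta}
\begin{split}
\eta&=y\operatorname{Im}(u_-u_+)=y^2\big(|u_-|^2P+|u_+|^2Q\big),\\
\zeta&=y^2\big(u_-^2P\chi_++u_+^2Q\chi_-\big).
\end{split}
\end{equation}

\begin{lemma}\label{L:R}
There is a continuous, piecewise linear function $R:\R\to\CC$ such that
\begin{gather}
R'=-2iy\,u_-\bar u_+,\qquad|R|^2=1-4y^2PQ,\label{E:R1}\\
\bar u_+=Ru_+-2iyPu_-,\qquad\bar u_-=\bar Ru_--2iyQu_+.\label{E:R2}
\end{gather}
\end{lemma}

\begin{proof}
For a solution of $J_\omega f=\lambda f$ and $n\le s<n+1$, put
\[
\mathbf f(s)=\big(f(n),\ a_{n-1}f(n-1)-(s-n)\lambda f(n)\big)\in\CC^2 .
\]
Write $[X,Y]=X_2Y_1-X_1Y_2$. If also $J_\omega g=\lambda'g$, then $[\mathbf f,\mathbf g]$ is the linear interpolation of the Wronskian of $f$ and $g$. It is continuous, with derivative $(\lambda'-\lambda)fg$. Hence
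\[
[\bu_-,\bu_+]=1,\qquad[\bu_+,\bar\bu_+]=2iyP,\qquad[\bu_-,\bar\bu_-]=-2iyQ .
\]
The function $R=[\bu_-,\bar\bu_+]$ has the stated derivative. Apply the identity $[X,Y]W+[Y,W]X+[W,X]Y=0$ with $X=\bu_-$, $Y=\bu_+$, and $W=\bar\bu_\pm$. We obtain
\[
\bar\bu_+=R\bu_+-2iyP\bu_-,\qquad\bar\bu_-=\bar R\bu_--2iyQ\bu_+ .
\]
The first components give \eqref{E:R2}. Applying $[\bar\bu_-,\cdot\,]$ to the first equation gives $1=|R|^2+4y^2PQ$.
\end{proof}

All of these identities are preserved if we reverse the direction of $s$ and exchange $(u_+,P,\chi_+,R)$ with $(u_-,Q,\chi_-,\bar R)$. We refer to this as \emph{symmetry}.

The next lemma is the key step. If the phase of $u_+$ were constant, then $R$ would move in a fixed direction with speed at least $2\eta$. Since $R$ stays in the unit disk, the phase must change before $\int\eta$ exceeds one.

\begin{lemma}\label{L:phase}
Let $s''<s<s'$, and assume $\int_{s''}^s\eta\ge3/2$ and $\int_s^{s'}\eta\ge3/2$. Then
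\[
D(s)\ge\frac{Q(s)}{Q(s')}\cdot\frac{P(s)}{P(s'')}.
\]
\end{lemma}

\begin{proof}
Put $c=\chi_+(s)$ and $f=u_+-c\bar u_+$, so that $\int_s^\infty|f|^2=P(s)(1-|c|^2)$. By \eqref{E:R1},
\[
cR'=-2iy\,u_-u_++2iy\,u_-f .
\]
By \eqref{E:eta}, the real part of the first term on the right is $2\eta$. Integrate over $[s,s']$, and use $|cR|\le1$ and the Cauchy--Schwarz inequality:
\[
3\le2\int_s^{s'}\eta\le2+2y\sqrt{Q(s')P(s)(1-|c|^2)}.
\]
Since $4y^2P(s)\le1/Q(s)$, it follows that $1-|\chi_+(s)|^2\ge Q(s)/Q(s')$. By symmetry, $1-|\chi_-(s)|^2\ge P(s)/P(s'')$. Finally, \eqref{E:eta} shows that $|\zeta|/\eta\le\max(|\chi_+|,|\chi_-|)$. Thus $D(s)$ is at least the smaller of the two ratios, both of which lie in $(0,1]$.
\end{proof}

The second estimate is useful when $R$ is small.

\begin{lemma}\label{L:smallR}
For $N>0$,
\[
\int_0^N\eta(1-D)\le\log\frac{P(0)Q(N)}{P(N)Q(0)}-4\int_0^N\eta+4 .
\]
\end{lemma}

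\begin{proof}
Let $\ell_+=|u_+|^2/P=-(\log P)'$ and $\ell_-=|u_-|^2/Q=(\log Q)'$. By \eqref{E:R2}, $yP|u_-|\le|u_+|$, and so $y^2|u_-|^2P\le\ell_+$. By symmetry, $y^2|u_+|^2Q\le\ell_-$. Applying the Cauchy--Schwarz inequality in \eqref{E:eta}, we get
\[
\eta(1-D)=\frac{|\zeta|^2}\eta\le\ell_+|\chi_+|^2+\ell_-|\chi_-|^2 .
\]
Next, \eqref{E:R1}, \eqref{E:R2} and the definition of $\chi_+$ give
\[
R'=\frac{\bar u_+^2}P-\ell_+R,\qquad\bar\chi_+'=-\frac{\bar u_+^2}P+\ell_+\bar\chi_+ .
\]
Consequently, $(|R+\bar\chi_+|^2)'=2\ell_+(|\chi_+|^2-|R|^2)$. Since $|R+\bar\chi_+|\le2$,
\[
\int_0^N\ell_+|\chi_+|^2\le\int_0^N\ell_+|R|^2+2 .
\]
By symmetry, the same holds for $\ell_-$ and $\chi_-$. To finish, note that \eqref{E:eta} and \eqref{E:R1} imply
\[
(\ell_++\ell_-)|R|^2=\ell_++\ell_--4\eta .\qedhere
\]
\end{proof}

The last identity is a pointwise form of the one underlying Kotani's argument \cite{K84,S83}.

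\subsection{Averaging Along the Lattice}

\begin{proof}[Proof of Theorem \ref{T:defect}]
Put $\xi(s)=\xi(T^{\lfloor s\rfloor}\omega)$. Fix $\omega$ for which \eqref{E:growth} holds and the Birkhoff averages of $\xi$, $\xi D$, $\eta$ and $\eta D$ converge to their means. Since $\gamma=\gamma(z)>0$,
\begin{equation}\label{E:PQ}
\frac{\log Q(s)}s\to2\gamma,\qquad-\frac{\log P(s)}s\to2\gamma\qquad(s\to+\infty).
\end{equation}
Dividing the inequality of Lemma \ref{L:smallR} by $N$ and letting $N\to\infty$ proves (ii), since $\E\eta=\eta_k(z)$.

For (i), let $h(v)$ be the least $s\ge0$ with $\int_0^s\xi=v$. Then $h(v)/v\to1/\E\xi$, and $h$ pushes $dv$ forward to $\xi(s)\,ds$. Hence
\[
\frac1V\int_{3/2}^VD(h(v))\,dv\to\frac{\E[\xi D]}{\E\xi}\qquad(V\to\infty).
\]
Put $\varphi(v)=\log Q(h(v))$ and $\psi(v)=-\log P(h(v))$. Since $\xi\le\eta$, Lemma \ref{L:phase} applies to the points $h(v-\frac32)<h(v)<h(v+\frac32)$. It gives
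\[
-\log D(h(v))\le\varphi(v+\tfrac32)-\varphi(v)+\psi(v)-\psi(v-\tfrac32).
\]
By \eqref{E:PQ}, both $\varphi(v)/v$ and $\psi(v)/v$ tend to $2\gamma/\E\xi$. The integral of the right side over $[\frac32,V]$ telescopes, so its average tends to $6\gamma/\E\xi$. Jensen's inequality completes the proof.
\end{proof}

\section{Eigenvalues and Dimension}\label{S:main}

We now integrate Theorem \ref{T:defect} over energies and scales. Given a measurable set $\cB\subset\Omega\times\cZ$ with sections $\cB_\omega\subset\cZ$, the measure $\E(\mu_\omega|_{\cB_\omega})$ is dominated by $k$. It therefore equals $pk$ for a Borel function $0\le p\le1$, which we call the \emph{share} of $\cB$.

\subsection{A Lower Bound Across Scales}

\begin{proposition}\label{P:lower}
Let $\cB$ have share $p$. Then
\[
\E\,\cE(\mu_\omega,\cB_\omega;r)\ge\frac L2\int\exp\Big(-\frac{42L}{\Gamma_p(x,r)}\Big)p(x)\,dk(x),
\]
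where $\Gamma_p(x,r)=(p(x)+o(1))\Gamma(x,r)$ as $r\to0$ for $k$-almost every $x\in\cZ$.
\end{proposition}

\begin{proof}
We may assume $pk\ne0$. Put $\rho_p=\eta_{pk}/\gamma\in(0,1]$ and
\[
\Gamma_p(x,r)=\int_r^1\rho_p(x+iy)\frac{dy}y .
\]
The asymptotic formula for $\Gamma_p$ follows from Lemma \ref{L:poisson}(ii), because $\Gamma(x,r)\to\infty$.

For each $z$, apply Theorem \ref{T:defect}(i) to $\xi=\eta_{\mu_\omega|_{\cB_\omega}}(z)$, whose mean is $\eta_{pk}(z)$. Using \eqref{E:fubini} before and after this step, we find
\begin{align*}
\E\,\cE(\mu_\omega,\cB_\omega;r)&=\int_r^1\frac1{\pi y}\int_\R\E[\xi D]\,dE\,\frac{dy}y\\
&\ge\int\int_r^1\int_\R e^{-6/\rho_p(x+\tau y+iy)}\,d\sigma(\tau)\,\frac{dy}y\,p(x)\,dk(x).
\end{align*}
We keep only $|\tau|\le1$, a set of $\sigma$-measure $1/2$. On it, Lemmas \ref{L:poisson}(iii) and \ref{L:gamma}(i) give $\rho_p(x+\tau y+iy)\ge\rho_p(x+iy)/7$. The function $t\mapsto e^{-42/t}$ is convex on $(0,1]$, so the claim follows from Jensen's inequality for the probability measure $dy/(Ly)$ on $[r,1]$.
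\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{T:eigenvalues}]
Fix $\delta>0$, and let $p$ be the share of
\[
\cB=\{(\omega,x)\mid x\in S,\ \mu_\omega\{x\}\ge\delta\}.
\]
We claim that $p\le42/\kappa$ almost everywhere. Otherwise there is a $\theta\in(0,1)$ such that $p>42/(\theta\kappa)$ on a subset of $S$ of positive $k$-measure. At almost every point of this subset, Lemma \ref{L:gamma}(ii) gives $42L/\Gamma_p(x,r)\le\theta\log L$ for all small $r$. By Proposition \ref{P:lower} and Fatou's lemma,
\[
\liminf_{r\to0}L^{\theta-1}\,\E\,\cE(\mu_\omega,\cB_\omega;r)>0 .
\]
This contradicts Proposition \ref{P:atoms}. Thus $\E\mu_\omega(\cB_\omega)\le42k(S)/\kappa$, and we let $\delta\to0$.

If $\kappa$ can be taken arbitrarily large, then almost surely $\mu^{\rm pp}_{T^n\omega}(S)=0$ for all $n\in\Z$. This means that $J_\omega$ has no eigenvalue in $S$.
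\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dimension}]
Since $\cE\le L$, Proposition \ref{P:entropy} and Fatou's lemma give, for every $\cB$,
\begin{equation}\label{E:upper}
\limsup_{r\to0}\frac1L\E\,\cE(\mu_\omega,\cB_\omega;r)\le\E\int_{\cB_\omega}\ud_{\mu_\omega}\,d\mu_\omega .
\end{equation}

(i) Let $p$ be the share of $\{(\omega,x)\mid x\in S,\ \ud_{\mu_\omega}(x)\le\beta\}$. For a Borel set $S'\subset S$, let $\cB$ be the part of this set with $x\in S'$. Its share is $p1_{S'}$. Combining \eqref{E:upper}, Proposition \ref{P:lower}, Lemma \ref{L:gamma}(ii) and Fatou's lemma, we obtain
\[
\frac12\int_{S'}e^{-42/(\alpha p)}p\,dk\le\beta\int_{S'}p\,dk .
\]
As $S'$ is arbitrary, $e^{-42/(\alpha p)}\le2\beta$ almost everywhere on $\{p>0\}$. This is the asserted bound for $p$.

(ii) Put $\Theta=\min(1,5(1-\rho))$. Since $\min(1,4(\rho^{-1}-1))\le\Theta$, Theorem \ref{T:defect}(ii) yields $\E[\eta(1-D)]\le\Theta\eta_k$. Let $k'=k|_S$, $k''=k-k'$ and $\xi=\eta_{\mu_\omega|_S}$. Then
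\[
\E[\xi(1-D)]\le\min(\eta_{k'},\Theta\eta_k)\le\Theta\eta_{k'}+\min(\eta_{k'},\eta_{k''}).
\]
By \eqref{E:fubini} and Lemma \ref{L:poisson}(i),
\[
Lk(S)-\E\,\cE(\mu_\omega,S;r)\le\int_S\int_r^1\int_\R\Theta(x+\tau y+iy)\,d\sigma(\tau)\frac{dy}y\,dk(x)+o(L).
\]
Write $\eps=1-\rho(x+iy)$. By Lemma \ref{L:gamma}(i), the innermost integral is at most
\[
\int_\R\min\big(1,5(2+\tau^2)^3\eps\big)\,d\sigma(\tau)\le C\eps^{1/6},
\]
as one sees by splitting at $|\tau|=\eps^{-1/6}$. By Lemma \ref{L:gamma}(ii), the mean of $\eps$ with respect to $dy/(Ly)$ is at most $1-\alpha+o(1)$. Concavity of $\eps^{1/6}$ and Fatou's lemma now give
\[
\liminf_{r\to0}\frac1L\E\,\cE(\mu_\omega,S;r)\ge\big(1-C(1-\alpha)^{1/6}\big)k(S).
\]
We conclude by \eqref{E:upper}.
\end{proof}

\begin{remark}\label{R:transport}
Let $\dim_P\nu$ be the $\nu$-essential supremum of $\ud_\nu$, and suppose that $k(S)>0$ in Theorem \ref{T:dimension}. For $\beta<\frac12e^{-42/\alpha}$, part (i) shows that $\dim_P\mu_\omega>\beta$ with positive probability. Every $\mu_{T^n\omega}$ is absolutely continuous with respect to $\mu_\omega+\mu_{T\omega}$. Hence, by ergodicity and Lemma \ref{L:poisson}(ii),
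\[
\dim_P(\mu_\omega+\mu_{T\omega})\ge\tfrac12e^{-42/\alpha}\quad\text{almost surely}.
\]
Guarneri and Schulz-Baldes \cite{GSB99} proved that the upper transport exponents of a state are at least the packing dimension of its spectral measure. The same lower bound therefore holds for the upper transport exponents of at least one of $\delta_0$ and $\delta_1$.
\end{remark}

\begin{remark}
For Sturmian Hamiltonians, $\gamma$ vanishes on the spectrum \cite{BIST89}. For coupling at least $24$ and almost every frequency, Cao and Qu \cite[Theorem 1.3]{CQ23} showed that $k$ is exact dimensional, with positive dimension. Theorem \ref{T:dimension} thus gives positive packing dimension of the spectral measures for almost every frequency and phase. The frequencies of bounded density treated in \cite{DKL00} form a Lebesgue null set.
\end{remark}

\section{Sharpness}\label{S:sharp}

Our examples come from a quadratic renormalization of the type studied in \cite{BBM82,PVY05}. We include a dominant alternating diagonal, which makes each renormalization step nearly diagonal in the standard basis.

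Let $\Omega=\Z_2$ be the group of $2$-adic integers with Haar measure, and let $T\omega=\omega+1$. Continuous functions on $\Omega$ produce limit-periodic coefficients. Set $b(\omega)=1$ for even $\omega$ and $b(\omega)=-1$ for odd $\omega$. The following proposition is proved in Appendix \ref{AP:B}.

\begin{proposition}\label{P:renorm}
There are absolute constants $\eps_*\in(0,1/16)$ and $C_0>0$ with the following property. Let $\eps_*\ge\eps_1\ge\eps_2\ge\cdots>0$ satisfy $\sum2^{-m}\log(1/\eps_m)<\infty$, and put
\[
f_m(x)=\sqrt{1+\eps_m(x+3)},\qquad x\in[-2,2].
\]
Then there are continuous functions $a^{(m)}\ge0$ on $\Omega$, $m\ge1$, such that the families $J^{(m)}$ with coefficients $a^{(m)},b$ satisfy the following.
\begin{enumerate}
\item[(i)] $\|J^{(m)}_\omega\|\le2$, each $\log a^{(m)}$ is integrable, and $2^{-m}\E|\log a^{(m)}|\to0$.
\item[(ii)] For all $m$ and $\omega$ there is a unitary $U:\ell^2(\Z)\to\ell^2(\Z)\oplus\ell^2(\Z)$ with
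\[
UJ^{(m)}_{2\omega}U^*=f_m(J^{(m+1)}_\omega)\oplus\big(-f_m(J^{(m+1)}_\omega)\big),\qquad\sup_n\|U\delta_n\|_{\ell^1}\le1+C_0\sqrt{\eps_m}.
\]
\item[(iii)] The density of states $k_m$ of $J^{(m)}$ is the average of the images of $k_{m+1}$ under $f_m$ and $-f_m$. The Lyapunov exponents satisfy $\gamma_m(\pm f_m(x))=\frac12\gamma_{m+1}(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Take $J=J^{(1)}$. For $w\in\{\pm1\}^m$, put
\[
K_w=(w_1f_1)\circ\cdots\circ(w_mf_m)([-2,2]).
\]
We have $1\le f_j\le2$ and $\eps_j/4\le f_j'\le\eps_j/2$. Thus the $2^m$ intervals $K_w$ have length at most $4\prod_{j\le m}(\eps_j/2)$ and mutual distance at least $2\prod_{j<m}(\eps_j/4)$. They cover the spectrum, and $k(K_w)=2^{-m}$. Hence
\begin{equation}\label{E:kbound}
k(I(x,r))\le2^{-m}\quad\text{whenever}\quad r<\prod_{j<m}(\eps_j/4).
\end{equation}
On each $K_w$ we have $0\le\gamma\le2^{-m}(\log4+\E|\log a^{(m+1)}|)$, by Proposition \ref{P:renorm}(iii) and \eqref{E:thouless}. Letting $m\to\infty$, we see that $\gamma=0$ on the spectrum.

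Next we claim that, for every $\omega$,
\begin{equation}\label{E:sqrt}
\sum_{w\in\{\pm1\}^m}\mu_\omega(K_w)^{1/2}\le\prod_{j\le m}\big(1+C_0\sqrt{\eps_j}\big).
\end{equation}
Let $N_j$ be the supremum over $\omega$ and $n$ of $\sum_K\|1_K(J^{(j)}_\omega)\delta_n\|$, where $K$ runs over the intervals $(\pm f_j)\circ\cdots\circ(\pm f_m)([-2,2])$. Then $N_{m+1}=1$. A shift allows us to take $\omega$ even in this supremum. Expanding $U\delta_n$ in the standard basis and using the triangle inequality, we get $N_j\le(1+C_0\sqrt{\eps_j})N_{j+1}$. This proves \eqref{E:sqrt}.

(i) Choose $\eps_m=\eps_*m^{-3}$. The largest $m$ allowed in \eqref{E:kbound} is asymptotic to $L/(3\log L)$. Since $(\log2)/3>1/5$, condition \eqref{E:modulus} holds with $\kappa=1/5$.

The right side of \eqref{E:sqrt} is bounded by a constant $C_1$. Thus, for each $m$, the intervals with $\mu_\omega(K_w)<\delta$ have total mass at most $C_1\sqrt\delta$. The unions of the remaining intervals decrease with $m$, and their intersection consists of atoms of mass at least $\delta$. So the atoms of $\mu_\omega$ have total mass at least $1-C_1\sqrt\delta$ for every $\delta>0$. As this holds for every $\omega$, every $J_\omega$ has pure point spectrum.

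(ii) Choose $\eps_m=\eps:=4\cdot2^{-1/\alpha}$. Then \eqref{E:kbound} gives $k(I(x,r))=O(r^\alpha)$ uniformly in $x$. By \eqref{E:sqrt}, the intervals of generation $m$ with $\mu_\omega(K_w)<e^{-3C_0\sqrt\eps\,m}$ have total mass at most $e^{-C_0\sqrt\eps\,m/2}$. By the Borel--Cantelli lemma, $\mu_\omega$-almost every $x$ lies in only finitely many such intervals. Since $|K_w|\le4(\eps/2)^m$, for these $x$ we get
\[
\ud_{\mu_\omega}(x)\le\frac{3C_0\sqrt\eps}{\log(2/\eps)}\le\sqrt\eps=2^{1-1/(2\alpha)}\le e^{-1/(3\alpha)},
\]
provided $\alpha$ is small enough.
\end{proof}

\appendix

\section{Defect and Entropy}\label{AP:A}

The last step below is the usual comparison of entropy and packing dimensions (see \cite{FLR02}).

\begin{proof}[Proof of Proposition \ref{P:entropy}]
Let $\nu=\mu|_B$ and $\nu'=\mu-\nu$. We may assume $\nu\ne0$. Put
\[
\mathcal D(y)=\frac1{\pi y}\int_\R(\eta_\nu D_\nu)(E+iy)\,dE\in[0,\|\nu\|].
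\]
We have $|\zeta_\mu/\eta_\mu-\zeta_\nu/\eta_\nu|\le2\eta_{\nu'}/\eta_\mu$, and so $\eta_\nu|D_\mu-D_\nu|\le4\min(\eta_\nu,\eta_{\nu'})$. By \eqref{E:fubini} and Lemma \ref{L:poisson}(i),
\begin{equation}\label{E:A1}
\cE(\mu,B;r)=\int_r^1\mathcal D(y)\frac{dy}y+o(L).
\end{equation}

The function $v=\eta_\nu/y$ is positive and harmonic, with $|\nabla v|=|\zeta_\nu|/y^2$. Hence
\[
\Delta(v\log v)=\frac{|\nabla v|^2}v=\frac{v(1-D_\nu)}{y^2}.
\]
Define the entropy
\[
H(y)=-\frac1\pi\int_\R v\log(yv)\,dE=-\frac1\pi\int_\R v\log v\,dE-\|\nu\|\log y .
\]
Since $\nu$ has compact support, the first two derivatives of $v\log v$ are $O(E^{-2}\log|E|)$ as $|E|\to\infty$, locally uniformly in $y$. We may therefore differentiate under the integral, and $\partial_E^2(v\log v)$ integrates to zero. This gives $H''(y)=\mathcal D(y)/y^2$. By Taylor's formula,
\begin{equation}\label{E:A2}
H(r)=\int_r^1(y-r)\frac{\mathcal D(y)}{y^2}\,dy+O(1)=\int_r^1\mathcal D(y)\frac{dy}y+O(1).
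\end{equation}

Next, $\eta_\nu(x+\tau r+ir)\ge\nu(I(x,r))/(1+(1+|\tau|)^2)$. Put $g_r(x)=\log\nu(I(x,r))/\log r\ge0$. Applying \eqref{E:fubini} to $-\log\eta_\nu$, we obtain
\begin{equation}\label{E:A3}
H(r)\le L\int g_r\,d\nu+O(1).
\end{equation}
Covering the support by $O(1/r)$ intervals of length $r$ shows that $\nu\{g_r\ge\lambda\}=O(r^{\lambda-1})$, uniformly in $\lambda$. Thus $\int(g_r-2)_+\,d\nu\to0$. Fatou's lemma, applied to $\min(g_r,2)$, and Lemma \ref{L:poisson}(ii) give
\[
\limsup_{r\to0}\int g_r\,d\nu\le\int\ud_\nu\,d\nu=\int_B\ud_\mu\,d\mu .
\]
Combining this with \eqref{E:A1}--\eqref{E:A3} completes the proof.
\end{proof}

\section{The Renormalized Jacobi Matrices}\label{AP:B}

\begin{proof}[Proof of Proposition \ref{P:renorm}]
We look for continuous functions $0\le\lambda_m\le4\eps_m$ and $1\le c_m\le4$ on $\Omega$ that satisfy
\begin{equation}\label{E:fixed}
\begin{gathered}
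c_m(\omega)=3+b(\omega)-\frac{\lambda_{m+1}(\omega-1)}{c_m(\omega-1)},\\
\lambda_m(2\omega)=\eps_mc_m(\omega),\qquad\lambda_m(2\omega+1)=\eps_m\frac{\lambda_{m+1}(\omega)}{c_m(\omega)}.
\end{gathered}
\end{equation}
The right sides preserve the stated bounds. In the norm $\sup_m\max(\|\lambda_m\|_\infty/\sqrt{\eps_*},\|c_m\|_\infty)$, they define a map with Lipschitz constant at most $\sqrt{\eps_*}+4\eps_*<1$. Hence a solution exists. Put $a^{(m)}=\sqrt{\lambda_m}$.

(i) We have $\|J^{(m)}_\omega\|\le1+4\sqrt{\eps_m}\le2$. The set where $\omega\equiv2^j-1\pmod{2^{j+1}}$ has measure $2^{-j-1}$, and on it \eqref{E:fixed} gives $\lambda_m\ge4^{-j}\eps_m\cdots\eps_{m+j}$. These sets cover $\Omega\setminus\{-1\}$. Therefore,
\[
\E|\log a^{(m)}|\le C+\sum_{j\ge0}2^{-j}\log(1/\eps_{m+j}),
\]
which proves (i).

(ii) Write $\eps=\eps_m$ and $J'=J^{(m+1)}_\omega$. Separating the even and odd sites, we have
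\[
J^{(m)}_{2\omega}=\begin{bmatrix}I&A\\A^*&-I\end{bmatrix},\qquad(Au)(n)=p_nu(n)+q_{n-1}u(n-1),
\]
where $p_n=a^{(m)}(2\omega+2n)$ and $q_n=a^{(m)}(2\omega+2n+1)$. By \eqref{E:fixed},
\[
p_n^2+q_{n-1}^2=\eps(3+b(\omega+n)),\qquad p_nq_n=\eps\,a^{(m+1)}(\omega+n).
\]
In other words, $AA^*=\eps(3+J')$.

We estimate matrices in the Banach algebra norm given by the supremum of all absolute row and column sums. Let $\mathbf b$ be the diagonal part of $J'$. In this norm $\|J'\|\le2$, and, with absolute constants,
\[
J'=\mathbf b+O(\sqrt\eps),\qquad\eps^{-1/2}A=(3+\mathbf b)^{1/2}+O(\sqrt\eps).
\]
The binomial series gives $(3+J')^{\pm1/2}=(3+\mathbf b)^{\pm1/2}+O(\sqrt\eps)$. If $\eps_*$ is small enough, then $A$ is invertible, and its polar decomposition $A=BV$ satisfies
\[
B=\sqrt\eps\,(3+J')^{1/2}=O(\sqrt\eps),\qquad V=B^{-1}A=I+O(\sqrt\eps).
\]
Conjugation by the unitary $I\oplus V$ replaces $A$ and $A^*$ by $B$. With $\Phi=\frac12\arctan B=O(\sqrt\eps)$, the unitary
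\[
U=\begin{bmatrix}\cos\Phi&\sin\Phi\\-\sin\Phi&\cos\Phi\end{bmatrix}\begin{bmatrix}I&0\\0&V\end{bmatrix}=I+O(\sqrt\eps)
\]
therefore conjugates $J^{(m)}_{2\omega}$ to $\sqrt{I+B^2}\oplus(-\sqrt{I+B^2})$. Since $\sqrt{I+B^2}=f_m(J')$, this proves (ii).

(iii) The diagonal blocks of $(J^{(m)}_{2\omega})^{2j}$ are $(I+AA^*)^j$ and $(I+A^*A)^j$. Those of $(J^{(m)}_{2\omega})^{2j+1}$ are the same, except that the second changes sign. By stationarity, the powers of $AA^*$ and $A^*A$ have the same mean diagonal entries. Hence the odd moments of $k_m$ vanish, and its even moments are $\int f_m^{2j}\,dk_{m+1}$. This identifies $k_m$.

Finally, the formula for $p_nq_n$ gives $\E\log a^{(m)}=\frac12(\log\eps+\E\log a^{(m+1)})$. Since $f_m(x)^2-f_m(t)^2=\eps(x-t)$, formula \eqref{E:thouless} yields
\[
\gamma_m(\pm f_m(x))=\frac12\int\log|\eps(x-t)|\,dk_{m+1}(t)-\E\log a^{(m)}=\frac12\gamma_{m+1}(x).\qedhere
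\]
\end{proof}

\end{document}
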